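\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}
\setcitestyle{round}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{Two Kinds of Spoilers: A Characterization of Ranked Pairs by Independence of Clones and Local Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
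\maketitle

\begin{abstract}
Two classical criteria limit how the outcome of an election may depend on who runs: Tideman's \textit{independence of clones} and Young's \textit{local independence of irrelevant alternatives}. We prove that, given four standard background criteria, they leave exactly one way to resolve majority cycles. Any ranking method satisfying the two criteria together with neutral reversal, homogeneity, monotonicity, and resolvability agrees with Ranked Pairs on every election without tied margins. With continuity added, the criteria characterize Ranked Pairs on all elections. We do not assume neutrality, Condorcet consistency, or that the method depends only on head-to-head margins. All of these follow, as does respect for every Split Cycle defeat.
\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

A candidate who cannot win an election may still decide who does. The independence of irrelevant alternatives (\citealt{Arrow1963}), read as a condition on adding and removing candidates, would forbid this altogether, but no method that extends majority rule can satisfy it. Two weaker requirements have become standard:
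\begin{itemize}
\item \textit{Independence of clones} (\citealt{Tideman1987}): replacing a candidate by several whom every voter ranks consecutively should not affect who wins.
\item \textit{Local independence} (\citealt{Young1988}): if the candidate who finishes first or last withdraws, the order of the others should stand.
\end{itemize}

\citet{HP2023} take the first requirement as their starting point. They propose the Split Cycle method, distinguish it from the other known clone-independent methods, and ask for axioms that distinguish it from all possible methods. Such axioms have been found (\citealt{HP2021}; \citealt{DHP2022}). But Split Cycle leaves ties that no single additional voter can break, and \citet{Holliday2026} has shown that this is unavoidable for a method with its main properties: Condorcet consistency, independence of clones, and positive involvement are jointly inconsistent with resolvability. Anyone who needs a resolvable method must therefore choose among Beat Path (\citealt{Schulze2011}), Ranked Pairs (\citealt{Tideman1987}), and their rivals, including methods not yet invented.

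We show that the two requirements above settle this choice. Our main result, Theorem~\ref{Main}, says the following about methods that output rankings of the candidates:
\begin{itemize}
\item If a method satisfies independence of clones, local independence, neutral reversal, homogeneity, monotonicity, and resolvability, then it outputs the Ranked Pairs ranking, and no other, whenever the margins of victory are nonzero and distinct.
\item A method satisfies these six criteria and continuity if and only if it is Ranked Pairs.
\end{itemize}
The method is allowed to use all of the information on the ballots. None of the criteria tells it to follow a majority or to give a larger majority priority over a smaller one. Thus, the procedure of locking in majorities from largest to smallest is derived from requirements that do not mention it.

\subsection{Two Kinds of Spoilers}\label{Spoilers}

Each of the two requirements excludes a spoiler effect that the other permits. Below, $a\overset{4}{\to}b$ means that $a$ beats $b$ head-to-head by a margin of $4$.

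\begin{example}\label{KemenyEx}
The Kemeny method (\citealt{Kemeny1959}) chooses the rankings that minimize the sum of the margins of the majorities they overrule. It is locally independent. If the margins are $a\overset{4}{\to}b\overset{8}{\to}c\overset{6}{\to}a$, it chooses $bca$. Now let a clone $b'$ of $b$ enter. Overruling the victories of $a$ over both clones costs $8$, whereas overruling the victory of $c$ over $a$ still costs $6$. So the entry of $b'$ hands the election to $a$.
\end{example}

\begin{example}
Beat Path is independent of clones. Consider these margins, from \citealt[\S~4]{HP2023}:
\[a\overset{12}{\to}b,\qquad b\overset{10}{\to}d,\qquad c\overset{8}{\to}d,\qquad d\overset{6}{\to}a,\qquad a\overset{4}{\to}c,\qquad c\overset{2}{\to}b.\]
The Beat Path ranking is $cabd$. Without $d$, candidate $a$ beats everyone head-to-head and wins. So the candidate who finishes last hands the election to $c$.
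\end{example}

There are many methods of each kind. For instance, local independence survives if we modify the Kemeny method by raising all margins to a fixed power (for this family and its convergence to Ranked Pairs, see \citealt{AazamiBray2025}). It is well known that Ranked Pairs is of both kinds. What is new here is the converse.

\subsection{Earlier Characterizations}\label{Earlier}

The closest results in spirit concern other methods. \citet{Young1988}, building on \citealt{YL1978}, characterizes the Kemeny method using local independence and reinforcement, a condition on merging electorates. \citet{FBC2014} characterize Instant Runoff using independence of clones, a weakening of local independence, and a variant of reinforcement. In both cases the condition on merging electorates supplies a scoring structure. We assume no such condition, and our proof proceeds instead by adding candidates.

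As for Ranked Pairs, \citet{ZT1989} describe its rankings as the \textit{stacks} (Lemma~\ref{StackLem} below). \citet{Lamboray2009} axiomatizes it by building on a characterization of the prudent orders, which minimize the strongest overruled majority. We know of no earlier derivation of Ranked Pairs from independence of clones and local independence.\footnote{\citet{DHP2022} note that \citealt{Tideman1987} contains a conjectured axiomatization of Ranked Pairs. We have not compared our criteria with the wording of that conjecture, so we do not claim to have settled it as stated.} With three candidates and distinct nonzero margins, Ranked Pairs elects the Minimax winner, and Minimax has been characterized for three candidates by \citet{HP2024} and \citet{BDP2024}. The three-candidate case is the easy first step of our proof.

\subsection{Organization}

Section~\ref{Prelim} fixes notation. Section~\ref{RPSection} defines Ranked Pairs and the criteria, states the theorem, and verifies that Ranked Pairs satisfies the criteria. The proof of uniqueness has two parts. In Section~\ref{GuardedSection}, we show that the criteria force every chosen ranking to be \textit{guarded}, a condition weaker than being a stack. In Section~\ref{EmbeddingSection}, we embed any election without tied margins in a larger one that has at most one guarded ranking, of which the original Ranked Pairs ranking is an interval. Section~\ref{Conclusion} lists what remains open, and Appendix~\ref{Others} describes methods that satisfy all but one of the criteria.

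\section{Preliminaries}\label{Prelim}

\subsection{Profiles, Margins, and Ranking Methods}

Candidates are drawn from an infinite set $\mathcal{X}$. A \textit{ranking} is a strict linear order on a nonempty finite subset of $\mathcal{X}$, written as a word from first to last. The reverse of $L$ is $L^r$. An \textit{interval} of $L$ is a nonempty subword of consecutive candidates. Its \textit{interior} consists of its candidates other than the first and the last.

\begin{definition}
A \textit{profile} $\bP$ is a nonempty finite multiset of rankings, called \textit{ballots}, of a common set $X(\bP)$. The number of ballots is $|\bP|$. A \textit{ranking method} is a function $f$ assigning to each profile $\bP$ a nonempty set $f(\bP)$ of rankings of $X(\bP)$, which we call \textit{chosen}. A candidate \textit{wins} in $\bP$ if they are first in some chosen ranking.
\end{definition}

Using multisets builds in anonymity. This costs nothing, since with named voters anonymity follows from the neutral reversal criterion below.\footnote{To transfer a ballot $R$ from voter $i$ to a new voter $j$, add $j$ with $R$ and another new voter $k$ with $R^r$, and then remove $i$ and $k$.}

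\begin{definition}
The \textit{margin} $m_\bP(a,b)$ is the number of ballots with $a$ above $b$ minus the number with $b$ above $a$. If it is positive, there is an \textit{edge} $a\to b$ of \textit{weight} $m_\bP(a,b)$. The profile is \textit{tie-free} if any two distinct candidates are joined by an edge, and \textit{uniquely weighted} if in addition no two edges have the same weight. An edge $a\to b$, or an ordered pair $(a,b)$, is \textit{forward} in a ranking if $a$ precedes $b$, and \textit{backward} if $b$ precedes $a$.
\end{definition}

\subsection{Operations on Profiles}

We write $\bP+\bQ$ for the multiset union of profiles on the same candidates, $k\bP$ for $k$ copies of $\bP$, $\bP|_Y$ for the restriction of all ballots to $Y$, and $\bP^r$ for the result of reversing all ballots. A \textit{reversed pair} consists of two ballots $R$ and $R^r$. We write $\bP\approx\bQ$ if the two profiles can be made equal by adding reversed pairs to each.

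For distinct candidates $a,b$, let $\bE(a,b)$ consist of the two ballots $abT$ and $T^rab$, where $T$ lists the remaining candidates in some order (\citealt{McGarvey1953}). Adding $\bE(a,b)$ raises the margin of $a$ over $b$ by $2$ and affects no other pair of candidates. Hence any system of even margins is realized by a profile.

\begin{definition}
A profile $\bP'$ \textit{sharpens} $\bP$ if they have the same candidates and $m_\bP(a,b)>m_\bP(c,d)$ implies $m_{\bP'}(a,b)>m_{\bP'}(c,d)$ for all $a,b,c,d$, not necessarily distinct.
\end{definition}

Taking $c=d$ shows that sharpening preserves edges. It therefore preserves being tie-free and being uniquely weighted. Since margins are integers, we also have the following.

\begin{fact}\label{SharpFact}
If $k>2|\bQ|$, then $k\bP+\bQ$ sharpens $\bP$.
\end{fact}

\section{Ranked Pairs}\label{RPSection}

\subsection{Defining Ranked Pairs}

List the pairs $(a,b)$ with $a\neq b$ and $m_\bP(a,b)\geq 0$ by decreasing margin, breaking ties in any way. Go through the list, locking each pair unless it would form a cycle with pairs already locked. The transitive closure of the locked pairs is a ranking. Let $RP(\bP)$ be the set of rankings obtainable in this way. It is a singleton when $\bP$ is uniquely weighted.

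\begin{definition}
A ranking $L$ is a \textit{stack} for $\bP$ if whenever $a$ precedes $b$, there are candidates $a=c_0,c_1,\dots,c_n=b$, occurring in this order in $L$, with $m_\bP(c_i,c_{i+1})\geq m_\bP(b,a)$ for all $i<n$.
\end{definition}

\begin{lemma}[\citealt{ZT1989}]\label{StackLem}
$RP(\bP)$ is the set of stacks for $\bP$.
\end{lemma}
\begin{proof}
Let $a$ precede $b$ in $L\in RP(\bP)$. If $m_\bP(b,a)\leq 0$, the sequence $a,b$ will do. Otherwise $(b,a)$ was rejected because of a path from $a$ to $b$ of pairs locked earlier, and that path will do. Conversely, given a stack $L$, break ties in favor of pairs forward in $L$. By induction along the list, each forward pair is locked and each backward pair is rejected, because the path opposing it is already locked.
\end{proof}

If $\bP'$ sharpens $\bP$, then every weak inequality between margins that holds in $\bP'$ holds in $\bP$. This gives the following.

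\begin{fact}\label{SharpStack}
If $\bP'$ sharpens $\bP$, then $RP(\bP')\subseteq RP(\bP)$.
\end{fact}

\subsection{The Criteria}

A set $C\subsetneq X(\bP)$ with $|C|\geq 2$ is a \textit{set of clones} if its members are consecutive on every ballot.

\begin{definition}\label{IndepDef}
Let $f$ be a ranking method.
\begin{enumerate}
\item $f$ satisfies \textit{local independence} if whenever $L\in f(\bP)$ and $I$ is an interval of $L$ with set of candidates $Y$, we have $I\in f(\bP|_Y)$.
\item $f$ satisfies \textit{independence of clones} if the following holds whenever $C$ is a set of clones in $\bP$, $c\in C$, and the profile $\bP'$ obtained by deleting $C\setminus\{c\}$ is uniquely weighted: a candidate outside $C$ wins in $\bP$ if and only if they win in $\bP'$, and some member of $C$ wins in $\bP$ if and only if $c$ wins in $\bP'$.
\end{enumerate}
\end{definition}

The usual clone criterion has no restriction on $\bP'$, so it implies ours. Some restriction is needed for an exact characterization, since Ranked Pairs can violate the usual criterion when margins are tied (\citealt{ZT1989}). Assuming less only strengthens the uniqueness result.

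\begin{definition}\label{BackgroundDef}
Let $f$ be a ranking method.
\begin{enumerate}
\item $f$ satisfies \textit{neutral reversal} (\citealt{Saari2003}) if adding a reversed pair never changes the set of chosen rankings. Equivalently, $\bP\approx\bQ$ implies $f(\bP)=f(\bQ)$.
\item $f$ satisfies \textit{homogeneity} (\citealt{Smith1973}) if $f(k\bP)=f(\bP)$ for all $k\geq 1$.
\item $f$ satisfies \textit{monotonicity} if a chosen ranking remains chosen when its first candidate is moved up on a ballot, or its last candidate is moved down on a ballot.
\item $f$ satisfies \textit{resolvability} (cf.~\citealt{Tideman1987}) if whenever $L\in f(\bP)$ and $|f(\bP)|>1$, there is a ballot $R$ with $f(\bP+R)=\{L\}$.
\item $f$ satisfies \textit{continuity} (cf.~\citealt{Smith1973}) if for all $\bP$ and $\bQ$ on the same candidates, $f(k\bP+\bQ)\subseteq f(\bP)$ for all sufficiently large $k$.
\end{enumerate}
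\end{definition}

\begin{remark}
Neutral reversal is much weaker than dependence on margins alone (see \citealt{DHP2025}). With $n$ candidates, it allows a method to use $n!/2$ independent numbers, whereas there are only $\binom{n}{2}$ independent margins. For example, it allows ranking candidates by their number of first places minus their number of last places.

Monotonicity asks that the whole ranking survive, and not just that the winner keep winning. Given local independence, this difference concerns only ties. Moving the winner up leaves the election among the other candidates unchanged, so if that election has a unique chosen ranking, the two requirements coincide. The same applies to moving the last candidate down.
\end{remark}

\subsection{The Characterization}

\begin{theorem}\label{Main}$\,$
\begin{enumerate}
\item\label{Main1} If $f$ satisfies independence of clones, local independence, neutral reversal, homogeneity, monotonicity, and resolvability, then $f(\bP)=RP(\bP)$ for every uniquely weighted $\bP$.
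\item\label{Main2} A ranking method satisfies these six criteria and continuity if and only if it is $RP$.
\end{enumerate}
\end{theorem}

We first check the direction that is essentially known.

\begin{proposition}\label{Sound}
$RP$ satisfies all seven criteria.
\end{proposition}
\begin{proof}
Neutral reversal and homogeneity are clear, and continuity follows from Facts~\ref{SharpFact} and~\ref{SharpStack}. Local independence holds because the sequence in the definition of a stack stays between its endpoints. The changes allowed by monotonicity never lower the margin of a forward pair, so they preserve stacks.

For resolvability, add the stack $L$ itself as a ballot. Every forward pair gains $1$ and every backward pair loses $1$. Each backward pair on the list is now opposed by a forward path of strictly larger margins. So the procedure returns $L$ however ties are broken.

For independence of clones, take $\bP$, $C$, $c$, and $\bP'$ as in Definition~\ref{IndepDef}. Let $\pi$ send $C$ to $c$ and fix all other candidates. Let $L'$ be the stack for $\bP'$ and $L$ any stack for $\bP$. It suffices to show that for each edge $s\to t$ of $\bP'$, $L$ orders any $a\in\pi^{-1}(s)$ and $b\in\pi^{-1}(t)$ as $L'$ orders $s$ and $t$. We use induction from the heaviest edge down.

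If $s\to t$ is backward in $L'$, there is a path from $t$ to $s$ of heavier edges forward in $L'$. Lift it to a path from $b$ to $a$. Each step is forward in $L$ by the inductive hypothesis, so $b$ precedes $a$. If $s\to t$ is forward in $L'$, suppose that $b$ precedes $a$ in $L$. Then there is a path from $b$ to $a$, forward in $L$, whose weights are at least that of $s\to t$. Each step either stays inside $C$ or is mapped by $\pi$ to $s\to t$ or to a heavier edge. In the last two cases its image is forward in $L'$. Thus $t$ precedes $s$ in $L'$, a contradiction.
\end{proof}

\section{Guarded Rankings}\label{GuardedSection}

Throughout this section, $f$ satisfies the six criteria of Theorem~\ref{Main}.\ref{Main1}. A stack answers each backward edge with an entire forward path of edges at least as heavy. We will show that $f$ must at least supply a possible first edge and a possible last edge for such a path.

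\begin{definition}
A ranking is \textit{guarded} for a tie-free profile $\bP$ if for every backward edge $y\to x$:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} some $z$ strictly between $x$ and $y$ has $m_\bP(x,z)\geq m_\bP(y,x)$;
\item\label{G2} some $z'$ strictly between $x$ and $y$ has $m_\bP(z',y)\geq m_\bP(y,x)$.
\end{enumerate}
\end{definition}

\begin{example}
Let $a\overset{2}{\to}b$, $c\overset{4}{\to}d$, $d\overset{6}{\to}a$, $a\overset{8}{\to}c$, $b\overset{10}{\to}c$, and $b\overset{12}{\to}d$. The only backward edge of $abcd$ is $d\to a$, which is guarded by $a\to c$ and $b\to d$. Yet the only stack is $bdac$.
\end{example}

\subsection{Two and Three Candidates}

\begin{lemma}\label{Tools}
Let $L\in f(\bP)$.
\begin{enumerate}
\item\label{Boost} If $a$ is first in $L$ or $b$ is last in $L$, then $L\in f(\bP+\bE(a,b))$.
\item\label{Isolate} There is a $\bP'$ sharpening $\bP$ such that $f(\bP')=\{L\}$.
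\item\label{SmallMargins} If $|X(\bP)|\in\{2,3\}$ and $\bQ$ has the same candidates and margins as $\bP$, then $f(\bQ)=f(\bP)$.
\item\label{Rename} If $\bP$ is uniquely weighted and its candidates are renamed, then its winners are renamed accordingly.
\end{enumerate}
\end{lemma}
\begin{proof}
For part~\ref{Boost}, add the reversed pair $baT$, $T^rab$, and then swap $a$ and $b$ in the first of these ballots, using monotonicity.

For part~\ref{Isolate}, we have $L\in f(3\bP)$. By resolvability, we may take $\bP'$ to be $3\bP$ or $3\bP+R$ for some ballot $R$. Either one sharpens $\bP$, the second by Fact~\ref{SharpFact}.

For part~\ref{SmallMargins}, we show $\bP\approx\bQ$. This is clear for two candidates. For three, the number of $abc$ ballots minus the number of $cba$ ballots is $(m(a,b)+m(b,c))/2$, and similarly for the other two reversed pairs.

For part~\ref{Rename}, we may assume $|X(\bP)|\geq 2$. Insert a new candidate $a'$ immediately below $a$ on every ballot, and apply independence of clones to $\{a,a'\}$ twice, once retaining $a$ and once retaining $a'$. This handles the replacement of one name by an unused one. Every renaming is a composition of such replacements.\footnote{\citet{BBS2016} derive neutrality from a cloning condition in a similar way.}
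\end{proof}

The next lemma follows the pattern of \citealt{May1952} and of its extension to three candidates in \citealt{HP2024}: use symmetry to find a profile in which a candidate wins, and then improve that candidate's position.

\begin{lemma}\label{Small}
Let $\bP$ be tie-free and $L\in f(\bP)$.
\begin{enumerate}
\item\label{Small2} If $ab$ is an interval of $L$, then $a\to b$.
\item\label{Small3} If $abc$ is an interval of $L$, then $m_\bP(c,a)\leq\min\{m_\bP(a,b),m_\bP(b,c)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By local independence, we may assume that the interval is all of $L$.

For part~\ref{Small2}, we first show that in any two-candidate profile with an edge $s\to t$, the ranking $st$ is chosen. If not, then $t$ wins, so $s$ wins once the names are exchanged. Adding copies of $\bE(s,t)$ restores the original margin, so $st$ is chosen in the original profile after all, by Lemma~\ref{Tools}. Now if $ab$ were chosen with $b\to a$, Lemma~\ref{Tools}.\ref{Isolate} would give a profile with $b\to a$ in which $ba$ is not chosen, a contradiction.

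For part~\ref{Small3}, we first show:
\begin{itemize}
\item[$(\ast)$] If a three-candidate profile $\bQ$ has a cycle $r\to s\to t\to r$ in which $t\to r$ is strictly lighter than the other two edges, then $rst\in f(\bQ)$.
\end{itemize}
Let $\gamma=m_\bQ(t,r)$, and take a profile with the same cycle and weights $8\gamma+2$, $8\gamma+4$, and $8\gamma+6$. Some candidate wins, and after rotating the names we may assume that $r$ does. By part~\ref{Small2}, $rst$ is chosen. In $8\bQ$, the edge $t\to r$ has weight $8\gamma$, and the other two have weight at least $8\gamma+8$. So we can reach the margins of $8\bQ$ by adding copies of $\bE(r,s)$, $\bE(s,t)$, and $\bE(r,t)$. Lemma~\ref{Tools} and homogeneity now yield $(\ast)$.

Suppose $L=abc$ violates the inequality. Then $a\to b\to c\to a$. Adding $\bE(a,b)$ if $a\to b$ and $b\to c$ have equal weight, we may assume that one of these two edges is strictly the lightest of the three. This remains so in a sharpening in which only $abc$ is chosen. But by $(\ast)$, $bca$ or $cab$ is chosen there.
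\end{proof}

\subsection{A Test on Ballots}

If we knew that $f$ depended only on margins, guardedness would follow quickly: we could improve the first candidate of an interval and worsen the last until the interior had the margins of a set of clones, and then apply Lemma~\ref{Small}. Without that knowledge, we must make the interior consecutive on the ballots themselves. This yields a weaker conclusion.

\begin{definition}
Let $L$ be a ranking with first candidate $a$, last candidate $b$, and nonempty interior $W$. Writing $[\cdot]$ for the indicator of a statement, give each ballot $R$ two scores:
\begin{align*}
\sigma(R)&=[a\mbox{ is last or $b$ is first in }R]-[a\mbox{ is above some member of $W$ in }R],\\
\tau(R)&=[a\mbox{ is last or $b$ is first in }R]-[b\mbox{ is below some member of $W$ in }R].
\end{align*}
\end{definition}

\begin{lemma}\label{Test}
If $\bP$ is tie-free and $L\in f(\bP)$ has nonempty interior, then $\sum_{R\in\bP}\sigma(R)\leq 0$ and $\sum_{R\in\bP}\tau(R)\leq 0$.
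\end{lemma}
\begin{proof}
Let $n=|\bP|$, and let $N$ be the number of ballots on which $a$ is last or $b$ is first. In a displayed ballot, $W$ stands for its members in some order.

Suppose that $a$ is above some member of $W$ on exactly $A$ ballots and that $N>A$. By moving $a$ up and $b$ down, change the ballots as follows:
\begin{itemize}
\item if $a$ is last, change the ballot to $Wba$;
\item if $b$ is first and $a$ is not last, change it to $baW$;
\item if it has the form $Wab$, leave it alone;
\item otherwise, change it to $aWb$.
\end{itemize}
Now $b$ is above $a$ on exactly $N$ ballots, and $a$ is above any given $w\in W$ on exactly $A$ ballots. Moreover, $2A>n$, since $a$ beats its successor in $L$. Thus the new margins satisfy $m(b,a)>m(a,w)>0$. Next add reversed pairs $aWb$, $bW^ra$, and move $b$ down to turn the second ballot of each into $W^rba$. With enough such pairs, $m(w,b)$ exceeds the other two margins, which are unchanged.

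By monotonicity and neutral reversal, $L$ is still chosen, so $a$ wins. The set $W$ is now a singleton or a set of clones, and the restriction to $\{a,w,b\}$ is uniquely weighted. Hence $a$ wins in that restriction. By Lemma~\ref{Small}.\ref{Small2}, $awb$ is chosen there, contradicting Lemma~\ref{Small}.\ref{Small3}.

Next suppose that $b$ is below some member of $W$ on exactly $B$ ballots and that $N>B$. This time, change ballots with $b$ first to $baW$, change other ballots with $a$ last to $Wba$, leave ballots of the form $abW$ alone, and change the rest to $aWb$. Since $b$ loses to its predecessor in $L$, we obtain $m(b,a)=2N-n>2B-n=m(w,b)>0$. Add reversed pairs $aWb$, $bW^ra$, and move $a$ up to turn the second ballot of each into $baW^r$, until $m(a,w)$ is the largest of the three margins. The same contradiction follows.
\end{proof}

By local independence, Lemma~\ref{Test} also applies to any interval of a chosen ranking, with the ballots restricted to that interval.

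\subsection{From Ballots to Margins}

Applied directly to an arbitrary profile, Lemma~\ref{Test} says little, since almost every voter may rank $a$ above \textit{some} member of a large interior. We therefore add three candidates whose positions on the ballots we control, and we apply the test to the enlarged election.

\begin{proposition}\label{GuardProp}
If $\bP$ is tie-free, then every $L\in f(\bP)$ is guarded.
\end{proposition}
\begin{proof}
Suppose \ref{G1} fails for a backward edge $y\to x$. Restrict to the interval from $x$ to $y$, which we write as $xZy$, and let $S$ be its set of candidates. We use $Z$ both for a word and for its set of candidates. It is nonempty by Lemma~\ref{Small}.\ref{Small2}. Add copies of $\bE(z,y)$ until $z\to y$ for every $z\in Z$, apply Lemma~\ref{Tools}.\ref{Isolate}, and multiply by $5$. We obtain a tie-free profile $\bQ$ on $S$ such that
\[f(\bQ)=\{xZy\},\qquad z\to y\mbox{ for all }z\in Z,\qquad e\geq k+4,\]
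where $e=m_\bQ(y,x)$ and $k=1+\max_{z\in Z}m_\bQ(x,z)$. Note that $k>0$, since $x$ beats its successor.

\paragraph{The enlarged election.} Take new candidates $v,p,w$, and let $\bQ^*$ consist of the pairs of ballots in Table~\ref{BallotTable}, where $K$ exceeds the total number of ballots in the rows other than row 2.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l|l}
row & number of pairs & left ballot & right ballot & new edges\\\hline
1 & one for each ballot $R$ of $\bQ$ & $v\,w\,p\,R$ & $R\,p\,w\,v$ & none\\
2 & $K$ & $v\,x\,w\,Z\,p\,y$ & $p\,y\,Z^r\,w\,x\,v$ & $p\to y$\\
3 & $k+3$ & $v\,Z\,x\,w\,p\,y$ & $y\,p\,x\,Z^r\,w\,v$ & $z\to w$, $x\to w$\\
4 & $k+2$ & $v\,w\,p\,y\,Z\,x$ & $x\,Z^r\,w\,y\,p\,v$ & $w\to p$, $w\to y$\\
5 & $k+1$ & $v\,w\,p\,Z\,x\,y$ & $y\,p\,x\,Z^r\,w\,v$ & $p\to z$, $p\to x$\\
6 & $k+1$ & $v\,p\,x\,w\,y\,Z$ & $Z^r\,v\,y\,w\,x\,p$ & $v\to p$, $v\to x$, $v\to w$, $v\to y$\\
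7 & $k$ & $Z\,v\,y\,w\,x\,p$ & $p\,x\,w\,y\,Z^r\,v$ & $z\to v$
\end{tabular}
\end{center}
\caption{The profile $\bQ^*$. In the last column, $z$ ranges over $Z$.}\label{BallotTable}
\end{table}

Row 1 contributes twice the margins of $\bQ$ and nothing else. In each other row, the two ballots agree on exactly the comparisons in the last column, so each edge listed there has weight twice the number of pairs in its row. Thus $\bQ^*$ is tie-free. Rows 2--7 restrict to reversed pairs on $S$, so
\begin{equation}\label{Restrict}
f(\bQ^*|_S)=f(2\bQ)=\{xZy\}.
\end{equation}
Fix $\Gamma\in f(\bQ^*)$. We establish four claims about $\Gamma$. Each interval to which we apply Lemma~\ref{Test} has an edge from its last candidate to its first, so its interior is nonempty by Lemma~\ref{Small}.\ref{Small2}.

\paragraph{Claim 1: $p$ precedes $y$.} Otherwise compute $\sigma$ for the interval from $y$ to $p$. In row 2, the left ballot has $y$ last and scores $1$, while the right ballot has $p$ first and scores at least $0$. Every other ballot scores at least $-1$. By the choice of $K$, the total is positive, contradicting Lemma~\ref{Test}.

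\paragraph{Claim 2: $v$ precedes $p$ and $x$.} If $p$ precedes $v$, compute $\tau$ for the interval from $p$ to $v$. The left ballots of rows 1--6 have $v$ first and score $1$, so each pair in rows 1--5 totals at least $0$. The right ballot of row 6 and the left ballot of row 7 have $p$ last and score at least $0$. So each pair in row 6 totals at least $1$, and each pair in row 7 totals at least $-1$. The overall total is at least $(k+1)-k>0$, a contradiction. Hence $v$ precedes $p$.

If $x$ precedes $v$, then the interval from $x$ to $v$ omits $p$. After restriction to this interval, $x$ is last on the right ballot of row 6 and on the left ballot of row 7, and the same count gives a contradiction.

\paragraph{Claim 3: $\Gamma$ has no interval $xwpy$, $wpyx$, or $pWw$ with $W\subseteq Z\cup\{x\}$.} These intervals omit $v$. Once $v$ is deleted, rows 6 and 7 are reversed pairs, so by neutral reversal we may discard them before applying Lemma~\ref{Test}. The $\sigma$-scores of the left and right ballots of the remaining rows are:
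\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c|c}
interval & row 1 & row 2 & row 3 & row 4 & row 5 & total\\\hline
$xwpy$ & $(1,0)$ or $(0,-1)$ & $(-1,1)$ & $(-1,0)$ & $(1,-1)$ & $(0,0)$ & $e-(k+3)$\\
$wpyx$ & $(-1,1)$ & $(0,0)$ & $(0,1)$ & $(-1,0)$ & $(-1,1)$ & $(k+3)-(k+2)$\\
$pWw$ & $(0,0)$ & $(1,-1)$ & $(1,-1)$ & $(0,1)$ & $(0,-1)$ & $(k+2)-(k+1)$
\end{tabular}
\end{center}
The top left entry is $(1,0)$ if $R$ ranks $y$ above $x$ and $(0,-1)$ otherwise, so row 1 contributes $e$ in that case. All three totals are positive, contradicting Lemma~\ref{Test}.

\paragraph{Claim 4: for $z\in Z$, none of $vxz$, $zvp$, $xwy$, $wyx$, $wpz$, $wpx$ is an interval of $\Gamma$.} Each would violate Lemma~\ref{Small}.\ref{Small3}, since in $\bQ^*$ we have
\[m(z,v)>m(x,z),\qquad m(p,z)>m(z,v),\qquad m(y,x)>m(x,w),\]
\[m(x,w)=m(z,w)>m(w,y)=m(w,p).\]

\paragraph{Locating the new candidates.} By Lemma~\ref{Small}.\ref{Small2}, each candidate beats their successor in $\Gamma$. Candidate $w$ beats only $p$ and $y$. If the successor of $w$ is $p$, then $p$ has a successor by Claim 1, and it is $y$ by Claim 4. So if $w$ is not last, then $wy$ or $wpy$ is an interval. Candidate $y$ beats only $x$, and neither $wyx$ nor $wpyx$ is an interval. Therefore $\Gamma$ ends with $w$, $wy$, or $wpy$.

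Suppose it ends with $wy$ or $wpy$. Then $x$ precedes $w$ and $y$, while $v$ precedes $x$ by Claim 2. So the successor of $v$ is $x$ or $p$. If it is $x$, then the successor of $x$ is not in $Z$, by Claim 4, and hence is $w$. Then $xwy$ or $xwpy$ is an interval, contradicting Claim 4 or Claim 3. If it is $p$, then $p$ precedes $w$, and the interval from $p$ to $w$ contains neither $v$ nor $y$, contradicting Claim 3.

Thus $w$ is last. Candidate $p$ is not first, by Claim 2, and loses only to $v$ and $w$, so $vp$ is an interval. Candidate $v$ loses only to members of $Z$, and no $zvp$ is an interval, so $v$ is first. Hence $\Gamma=vp\,I\,w$ for some ranking $I$ of $S$. As $y$ is not last in $\Gamma$, its successor is $x$. So $I\neq xZy$. But $I\in f(\bQ^*|_S)$ by local independence, contradicting (\ref{Restrict}). This proves \ref{G1}.

\paragraph{The dual condition.} Let $g(\bP)=\{L^r\mid L\in f(\bP^r)\}$. The method $g$ satisfies local independence, neutral reversal, homogeneity, monotonicity, and resolvability. It also satisfies the conclusions of Lemmas~\ref{Small} and~\ref{Test}, since reversal leaves the former unchanged and exchanges $\sigma$ and $\tau$ in the latter. The proof of \ref{G1} used independence of clones only through those two lemmas. So \ref{G1} holds for $g$, which is to say that \ref{G2} holds for $f$.
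\end{proof}

\section{From Guarded Rankings to Ranked Pairs}\label{EmbeddingSection}

\subsection{An Embedding}

An election may have many guarded rankings. We now show that suitable additional candidates eliminate all but the stack. The result is purely combinatorial and involves no ranking method.

To enforce an edge $y\to x$, we again use three new candidates $v,p,w$. Let $B$ be the set of candidates whom heavier edges have already forced ahead of $y$. If $y$ precedes $x$, the new candidates stay out of the way, with $v$ and $p$ at the top and $w$ at the bottom. If $x$ precedes $y$, then $w$ is pulled above $y$, which pulls $p$ below $B$, which in turn forces all of $B$ above $x$. Then no one is left between $x$ and $y$ to guard the edge.

\begin{proposition}\label{Embed}
Let $\bP$ be a uniquely weighted profile on a set $S$ of $n\geq 2$ candidates, with stack $L$. There are a tie-free profile $\bH$ on at most $n+3\binom{n}{2}$ candidates and a ranking $\Lambda$ of $X(\bH)$ such that:
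\begin{enumerate}
\item $S\subseteq X(\bH)$ and $\bH|_S\approx 16\bP$;
\item $L$ is an interval of $\Lambda$;
\item no ranking other than $\Lambda$ is guarded for $\bH$.
\end{enumerate}
\end{proposition}
\begin{proof}
List the edges of $16\bP$ as $e_1,\dots,e_r$, with weights $\mu_1>\dots>\mu_r$. These weights are positive multiples of $16$.

\paragraph{The construction.} We define rankings $\Lambda_j$ and sets $D_j$ of weighted edges, beginning with $\Lambda_0=L$ and $D_0=\varnothing$. At stage $j$, write $e_j$ as $y\to x$ and $\mu_j$ as $\mu$.

If $e_j$ is backward in $L$, put $\Lambda_j=\Lambda_{j-1}$ and $D_j=D_{j-1}\cup\{e_j\}$.

If $e_j$ is forward in $L$, let $B$ be the set of candidates from which there is a nonempty path to $y$ consisting of edges in $D_{j-1}$ that are forward in $\Lambda_{j-1}$. All members of $B$ precede $y$ in $\Lambda_{j-1}$, so $x,y\notin B$. Take three new candidates $v,p,w$, and put $\Lambda_j=vp\,\Lambda_{j-1}\,w$. Obtain $D_j$ from $D_{j-1}$ by adding the following edges, where $b$ ranges over $B$:
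\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
weight & edges\\\hline
$\mu$ & $y\to x$\\
$\mu-2$ & $b\to w$,\quad $x\to w$,\quad $p\to y$\\
$\mu-4$ & $w\to y$,\quad $w\to p$\\
$\mu-6$ & $p\to b$\\
$\mu-8$ & $v\to p$,\quad $v\to x$\\
$\mu-10$ & $b\to v$
\end{tabular}
\end{center}
No two candidates are joined twice. After stage $r$, let $\Lambda=\Lambda_r$, and join each pair not yet joined by an edge of weight $2$ that is forward in $\Lambda$. By the spacing of the weights,
\begin{equation}\label{Spacing}
\mbox{$D_j$ is exactly the set of edges of weight at least $\mu_j-10$.}
\end{equation}

To realize these edges, let $T$ list the new candidates, and replace each ballot $R$ of $8\bP$ by the two ballots $TR$ and $RT^r$. The result restricts to $16\bP$ on $S$, and all of its other margins are $0$. Obtain $\bH$ by adding the required copies of $\bE(a,b)$ for pairs not contained in $S$. Each of these restricts to a reversed pair on $S$. So parts 1 and 2 hold.

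\paragraph{The induction.} Let $\Gamma$ be guarded for $\bH$, and write $a\succ b$ when $a$ precedes $b$ in $\Gamma$. We write $B\succ c$ when $b\succ c$ for all $b\in B$, and similarly for $c\succ B$. We prove by induction on $j$ that $\Gamma$ orders the endpoints of every edge in $D_j$ as $\Lambda$ does.

If $e_j=(y\to x)$ is backward in $L$, then since $L$ is a stack, there is a path from $x$ to $y$ of heavier edges within $S$, all forward in $L$. These edges lie in $D_{j-1}$, so $x\succ y$, as required.

Suppose $e_j$ is forward in $L$, and use the notation of stage $j$. The inductive hypothesis gives $B\succ y$. It also gives:
\begin{itemize}
\item[$(\dagger)$] If $c\to d$ is in $D_{j-1}$, $d\in B\cup\{y\}$, and $c\succ d$, then $c\in B$.
\end{itemize}
We use (\ref{Spacing}) throughout to identify the sufficiently heavy edges at a given candidate.

\textit{Step 1: the edges that are forced directly.} By guardedness, an edge $a\to a'$ is forward in $\Gamma$ if it is heavier than every edge leaving $a'$, or heavier than every edge entering $a$. The edges leaving $w$ and the edges entering $p$ have weight at most $\mu-4$, and the edges entering $v$ have weight at most $\mu-10$. Hence
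\[B\succ w,\qquad x\succ w,\qquad p\succ y,\qquad v\succ p,\qquad v\succ x.\]

\textit{Step 2: $y\succ x$.} Suppose instead that $x\succ y$.

First, $w\succ y$. Otherwise \ref{G2}, applied to $w\to y$, gives a candidate $c$ with $y\succ c\succ w$ and $m_\bH(c,w)\geq\mu-4$. Then $c\in B\cup\{x\}$, but all of these candidates precede $y$.

Second, $w\succ p$. Otherwise \ref{G1}, applied to $w\to p$, gives a candidate $c$ with $p\succ c\succ w$ and $m_\bH(p,c)\geq\mu-4$. Then $c=y$, contradicting $w\succ y$. It follows that $B\succ p$.

Third, $B\succ v$. Otherwise let $b$ be the first member of $B$ after $v$. By \ref{G2}, applied to $b\to v$, there is a candidate $c$ with $v\succ c\succ b$ and $m_\bH(c,b)\geq\mu-10$. The only edge into $b$ added at stage $j$ is $p\to b$, and $c\neq p$ because $b\succ p$. So $c\to b$ is in $D_{j-1}$. Then $c\in B$ by $(\dagger)$, contradicting the choice of $b$.

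Thus $B\succ x$. Finally, \ref{G2}, applied to $y\to x$, gives a candidate $c$ with $x\succ c\succ y$ and $m_\bH(c,y)\geq\mu$. The edge $c\to y$ is in $D_{j-1}$, so $c\in B$ by $(\dagger)$. This contradicts $B\succ x$.

\textit{Step 3: $p\succ B$.} We now know that $p\succ y\succ x\succ w$. If $b\succ p$ for some $b\in B$, then \ref{G2}, applied to $p\to b$, gives a candidate $c\succ p$ with $m_\bH(c,p)\geq\mu-6$. The only candidate with such an edge is $w$, who comes after $p$.

Altogether, $\Gamma$ ranks $v$, $p$, the members of $B$, $y$, $x$, and $w$ in that order, as does $\Lambda$. This covers every edge added at stage $j$ and completes the induction.

\paragraph{The remaining pairs.} If $\Gamma\neq\Lambda$, then some two candidates adjacent in $\Gamma$ occur in the opposite order in $\Lambda$. By the induction, the edge between them is not in $D_r$. So it is forward in $\Lambda$ and backward in $\Gamma$. No candidate lies between its endpoints in $\Gamma$, contradicting guardedness.
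\end{proof}

\subsection{Proof of the Characterization}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $f$ satisfy the six criteria. Profiles with one candidate are trivial, so we ignore them.

For part~\ref{Main1}, let $\bP$ be uniquely weighted with stack $L$, and take $\bH$ and $\Lambda$ from Proposition~\ref{Embed}. The set $f(\bH)$ is nonempty, and its members are guarded by Proposition~\ref{GuardProp}. Hence $\Lambda\in f(\bH)$. Local independence, neutral reversal, and homogeneity give
\[L\in f(\bH|_{X(\bP)})=f(16\bP)=f(\bP).\]
So $RP(\bP)\subseteq f(\bP)$ for all uniquely weighted $\bP$. Conversely, given $L'\in f(\bP)$, use Lemma~\ref{Tools}.\ref{Isolate} to obtain a sharpening $\bP'$ with $f(\bP')=\{L'\}$. As $\bP'$ is uniquely weighted, $\varnothing\neq RP(\bP')\subseteq\{L'\}$. Thus $L'\in RP(\bP')\subseteq RP(\bP)$ by Fact~\ref{SharpStack}.

For part~\ref{Main2}, one direction is Proposition~\ref{Sound}. For the other, suppose $f$ is also continuous, and let $L$ be a stack for an arbitrary profile $\bP$. Take a uniquely weighted $\bQ$ on the same candidates, all of whose edges are forward in $L$. Then $L$ is a stack for $k\bP+\bQ$, since adding $\bQ$ raises the margin of every forward pair. For $k>2|\bQ|$, this profile is uniquely weighted: margins that differ in $\bP$ still differ, by Fact~\ref{SharpFact}, and those that agree in $\bP$ are separated by $\bQ$. So for large $k$, part~\ref{Main1} and continuity give $L\in f(k\bP+\bQ)\subseteq f(\bP)$. Thus $RP(\bP)\subseteq f(\bP)$ for all $\bP$. The reverse inclusion follows from Lemma~\ref{Tools}.\ref{Isolate} and Fact~\ref{SharpStack} as before.
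\end{proof}

\subsection{Consequences for Split Cycle and Spoilers}

According to Split Cycle, $a$ \textit{defeats} $b$ if $a\to b$ and every path from $b$ to $a$ contains an edge lighter than $a\to b$. A method satisfies \textit{immunity to spoilers} if whenever $a$ wins without $b$ and $a\to b$, at least one of $a$ and $b$ wins with $b$ included (\citealt[\S\S~3.3, 4]{HP2023}). The six criteria require the first of these ideas and exclude the second.

\begin{corollary}
Let $f$ satisfy the six criteria of Theorem~\ref{Main}.\ref{Main1}.
\begin{enumerate}
\item If $\bP$ is uniquely weighted and $a$ defeats $b$ according to Split Cycle, then $a$ precedes $b$ in the chosen ranking. If $f$ is continuous, the same holds for every chosen ranking of every profile.
\item $f$ violates immunity to spoilers.
\end{enumerate}
\end{corollary}
\begin{proof}
By definition, a Split Cycle defeat cannot be backward in a stack. With Theorem~\ref{Main}, this gives part~1. For part~2, \citet[\S~4.1]{HP2023} give a uniquely weighted linear profile with distinct candidates $a,b,c$ such that $a\to b$, the Ranked Pairs winner without $b$ is $a$, and the Ranked Pairs winner with $b$ is $c$. By Theorem~\ref{Main}.\ref{Main1}, $f$ agrees with Ranked Pairs on both elections.
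\end{proof}

\section{Conclusion}\label{Conclusion}

We have shown that among ranking methods satisfying neutral reversal, homogeneity, monotonicity, and resolvability:
\begin{itemize}
\item independence of clones and local independence determine the outcome of every uniquely weighted election, namely the Ranked Pairs ranking;
\item with continuity, they determine the outcome of every election;
\item they cannot be combined with immunity to spoilers.
\end{itemize}
In particular, any method in this class that disagrees with Ranked Pairs on even one uniquely weighted election is vulnerable either to clones or to the withdrawal of a candidate who finishes first or last.

The main question we leave open is whether neutral reversal can be weakened to anonymity. Our proof uses it both in the three-candidate case and to build the enlarged elections, and we know of no method on linear ballots showing that it is needed. We also make no claim that homogeneity is independent of the other criteria. Finally, to determine the outcome with $n$ candidates, our proof invokes the criteria for elections with up to $n+3\binom{n}{2}+3$ candidates. It would be interesting to know how many additional candidates are necessary.

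\appendix

\section{Other Methods}\label{Others}

Each method below differs from $RP$ and satisfies all of the criteria of Theorem~\ref{Main}.\ref{Main2} except the one in its heading. Neutral reversal and homogeneity are immediate in each case.

\paragraph{Independence of clones} Take the Kemeny method. It minimizes a sum over pairs of candidates, so an interval of an optimal ranking is optimal for the restricted profile. Raising the margin of a forward pair preserves optimality, which gives monotonicity. Adding an optimal ranking as a ballot makes it uniquely optimal. A ranking that is not optimal for $\bP$ is not optimal for $k\bP+\bQ$ when $k$ is large. Example~\ref{KemenyEx} shows the failure of independence of clones.

\paragraph{Local independence} Take each stack and reverse its interior. This is a bijection on rankings that preserves the first and last candidates, so the other criteria are inherited from $RP$.

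\paragraph{Monotonicity} Take $\bP\mapsto RP(\bP^r)$. The other criteria are again inherited from $RP$.

\paragraph{Resolvability} Take the method that always chooses every ranking.

\paragraph{Continuity} For each ranking, list the weights of its backward edges in decreasing order, padding with zeros, and choose the rankings whose lists are lexicographically least. Equivalently, minimize the sum of $t^{m_\bP(y,x)}$ over backward edges $y\to x$, for sufficiently large $t$. Local independence and monotonicity follow as for the Kemeny method.

Every chosen ranking is a stack. For if a backward edge of weight $\mu$ is opposed by no forward path with weights at least $\mu$, then this edge and the forward edges of weight at least $\mu$ form an acyclic graph, and any ranking extending that graph has a smaller list. Resolvability and independence of clones therefore follow from the proof of Proposition~\ref{Sound}. To see that the method is not $RP$, let the edges be $a\to b\to c\to d\to a$, $a\to c$, and $b\to d$, all of weight $2$. Then $bcda$ is a stack, but it has two backward edges, whereas $abcd$ has only one.

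\end{document}
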